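# The Computational Threshold for Root-n Inference in Deep Partially Linear Quantile Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks promise root-$n$ inference on a treatment coefficient for any number of control variables, provided that the nuisance functions are compositions of smooth functions of few variables. The guarantees behind this promise concern global minimizers, for which no efficient algorithm is known. We determine how much of the promise survives when computation is limited. For $q$ controls and compositions of $\gamma$-smooth functions of $t$ variables, with $\gamma\ge1$ and $t\le4\gamma$, put
$$\kappa=\min\Big\{\frac q\gamma,\ \frac{2q+t(\gamma-1)}{\gamma^2}\Big\}.$$
We construct a polynomial-time estimator with error $n^{-1/2}+n^{-4/(4+\kappa)}$, up to logarithms. It is asymptotically normal under any design when $\kappa<4$. We prove that the exponent cannot be improved by low-degree statistics, a class that contains our estimating function and all U-statistics of order up to $n^c$. Nor can it be improved with $\exp(n^c)$ statistical queries. These bounds use no complexity conjecture and hold already for additive models with an unknown link. The threshold for root-$n$ inference is therefore $q=\max\{4\gamma,\ 2\gamma^2-t(\gamma-1)/2\}$. For $\gamma\le2$, compositional structure gives these procedures no advantage over classical smoothing.

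## 1 Introduction

Deep neural networks have become a standard way of adjusting for covariates. Their statistical justification is that a composition of smooth functions can be estimated at a rate governed by the number of variables entering each piece, whatever the total number of covariates (Bauer and Kohler, 2019; Schmidt-Hieber, 2020).

Zhong and Wang (2021) carried this idea from prediction to inference. They model a conditional quantile as a linear function of the covariates of interest plus a network in the remaining ones. Their condition for a root-$n$ normal limit is that the smoothness exceed half the intrinsic dimension. The number of controls does not appear in it. Double machine learning leads to the same condition (Chernozhukov et al., 2018). By contrast, classical smoothing in $q$ dimensions needs smoothness above $q/4$ (Donald and Newey, 1994; Robins et al., 2008, 2009).

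The theory of Zhong and Wang concerns a global minimizer of the check loss, while their estimator is computed by a gradient method. This leaves a basic question open. Can a feasible procedure exploit compositional structure for inference, and if so, up to how many controls? A single coefficient can be much easier to estimate than the function beside it, so the answer cannot be read off from the difficulty of prediction.

Recent work gives sharp rates for partially linear models in terms of the errors of given learners (Gu, Yin, Cai and Fan, 2026; Gu, 2026; Hu and Simchi-Levi, 2026). It does not address the cost of training them. Shamir (2020) raised the computational issue for compositional regression. Hardness results for learning networks, such as those of Daniely and Vardi (2021), let the input dimension grow, whereas here it is fixed. Efficient estimators are known for particular compositional models (Wu and Maggioni, 2024). We know of no earlier computational limit for the coefficient in this model.

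This paper makes three contributions.

1. We give a polynomial-time procedure for networks of any fixed depth. It yields root-$n$ confidence intervals for $q$ up to about $2\gamma^2$, compared with $4\gamma$ for classical methods.
2. We prove a lower bound with exactly the same exponent, for every $q$, $t$ and $\gamma\ge1$, in two standard models of restricted computation. Unlimited computation gives root-$n$ inference for every $q$ when $\gamma>t/2$, so the obstruction is then purely computational.
3. We find a phase transition at two derivatives. Structure helps if and only if $q(\gamma-2)>t(\gamma-1)$. Otherwise a classical quadratic statistic is already optimal.

Section 2 introduces the model and the two notions of computation. Section 3 states the results and Section 4 describes the estimator. Section 5 discusses limitations, and Section 6 contains the proofs.

## 2 Preliminaries

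### 2.1 Compositional functions

Fix $\gamma\ge1$ and $B>0$. A *gate* is a function on $\mathbb R^t$ whose partial derivatives of order less than $\gamma$ are bounded by $B$, and whose derivatives of order $\lceil\gamma\rceil-1$ are Hölder continuous with exponent $\gamma-\lceil\gamma\rceil+1$ and constant $B$.

Fix a depth $J\ge2$ and a width $d\ge q\ge t$. The class $\mathcal H$ consists of the functions on $[0,1]^q$ computed by
$$f^{(0)}(z)=z,\qquad f^{(k)}_j=g_{kj}\big(A_{kj}f^{(k-1)}+b_{kj}\big),\qquad k=1,\dots,J.$$
Each $g_{kj}$ is a gate, and the entries of $A_{kj}$ and $b_{kj}$ are bounded by $B$. The hidden layers have $d$ units and the last layer has one. This is the composite class used by Schmidt-Hieber (2020) and by Zhong and Wang (2021), with a common smoothness and with the affine layers written separately. We take $B$ larger than a constant depending on $\gamma,t,q$ and the quantile level.

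**Example 2.1.** The class contains functions of the form
$$g\{v_1f_1(z_1)+\dots+v_qf_q(z_q)\},\qquad v_j\in\mathbb R^t.\tag{1}$$
For $t=1$ this is the additive model with unknown link of Horowitz (2001). Our lower bounds use only such functions.

### 2.2 Partially linear quantile regression

We observe $n$ independent copies of $(X,Z,Y)$, where $X\in[0,1]$, $Z\in[0,1]^q$ and
$$Y=X\theta+m(Z)+\epsilon,\tag{2}$$
with the conditional $\tau$-th quantile of $\epsilon$ given $(X,Z)$ equal to zero. The target is $\theta$. Write $\varphi(Z)=\mathbb E(X\mid Z)$.

### 2.3 Two models of computation

Define
$$\kappa_1=\frac q\gamma,\qquad\kappa_2=\frac{2q+t(\gamma-1)}{\gamma^2},\qquad\kappa=\min(\kappa_1,\kappa_2).$$
Let $h_n$ be the largest power of two not exceeding $n^{-2/\{\gamma^2(4+\kappa)\}}$, and partition $[0,1]^q$ into cubes of side $h_n$.

**Low-degree statistics.** A statistic has *degree at most $D$* if it is a finite sum of square-integrable terms of the following kind. Each term is attached to at most $D$ cubes. It may depend in any way on $Z_1,\dots,Z_n$ and on those pairs $(X_i,Y_i)$ for which $Z_i$ lies in one of its cubes. The number and the complexity of the terms are unrestricted.

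Every U-statistic of order at most $D$ has degree at most $D$, as one sees by splitting it according to the cubes that its arguments occupy. The class thus covers the U-statistics of higher-order influence function theory, and products of residuals from any linear smoothers. It also allows an exhaustive search inside each cube. It enlarges the low-degree classes of Hopkins (2018), Kunisky, Wein and Bandeira (2019) and Brennan et al. (2021).

A statistic $T$ *separates at $\Delta$* over a model if
$$\mathbb E_{P'}T-\mathbb E_PT>\operatorname{sd}_P(T)$$
for all laws $P$ with $\theta=0$ and $P'$ with $\theta=\Delta$. This is a minimal requirement for an estimating function that is meant to detect an effect of size $\Delta$.

**Statistical queries** (Kearns, 1998; Feldman et al., 2017). An algorithm adaptively submits functions $\xi(x,y,z)$ with $|\xi|\le1$. For each it receives $\mathbb E_P\xi$ up to an arbitrary error of at most $n^{-1/2}$. This is the usual idealization of training a network, of any architecture, with clipped gradients that are known only up to sampling error.

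## 3 Theory

Let $\mathcal P$ be the set of laws that satisfy (2) and the following assumptions.

- **(A1)** $|\theta|\le1$ and $m,\varphi\in\mathcal H$.
- **(A2)** $\epsilon=\exp\{s(Z)\}\epsilon_0$, where $s\in\mathcal H$, $\epsilon_0$ is independent of $(X,Z)$, and $\mathbb P(|\epsilon_0|\le B)\ge1/2$.
- **(A3)** $\mathbb E\operatorname{Var}(X\mid Z)\ge1/B$.

Let $\mathcal P^u$ be the submodel in which $Z$ is uniform. Assumption (A1) gives both nuisance functions the structure that networks are meant to exploit. Assumption (A2) covers homoscedastic errors and errors whose scale varies with the controls. It requires no moments and no density. Assumption (A3) identifies $\theta$. The law of $Z$ is unrestricted in $\mathcal P$.

With $\psi=\arctan$, put
$$\Sigma_1=\mathbb E\big[\{X-\varphi(Z)\}^2\operatorname{Var}\{\psi(Y-X\theta)\mid Z\}\big],\qquad\Sigma_2=\mathbb E\big[\{X-\varphi(Z)\}^2\psi'(Y-X\theta)\big].$$

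We begin with a benchmark. It is of a known type, and we include it so that all comparisons are made within one model.

**Theorem 3.1.** *If $\gamma>t/2$, then for every $q$ there is an estimator with $\sqrt n(\hat\theta-\theta)\to N(0,\Sigma_1/\Sigma_2^2)$ under every $P\in\mathcal P$.*

That estimator searches a set of exponential size. The next theorem shows what can be done in polynomial time.

**Theorem 3.2.** *Let $t\le4\gamma$. Take the model to be $\mathcal P^u$ if $4<\kappa_1<\kappa_2$, and $\mathcal P$ otherwise. There are constants $C,c>0$ and an estimator $\hat\theta$, computable with $n^C$ arithmetic operations, such that the following hold with $r_n=n^{-4/(4+\kappa)}\log^Cn$.*

*(a) $\hat\theta-\theta=O_p(n^{-1/2}+r_n)$, uniformly over the model.*

*(b) If $\kappa<4$, then $\sqrt n(\hat\theta-\theta)\to N(0,\Sigma_1/\Sigma_2^2)$.*

*(c) A statistic of degree at most two separates at every $\Delta$ with $C(n^{-1/2}+r_n)\le\Delta\le c$.*

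The uniform design is needed only in a range where the rate is slower than root-$n$. In that range an unknown rough design can change classical rates too (Aronow and Lopatto, 2026).

Our main result is the matching lower bound.

**Theorem 3.3.** *Let $\gamma\ge1$, $q\ge t\ge1$ and $\eta>0$. Put $\Delta=n^{-4/(4+\kappa)-\eta}$ and $c=\eta/(4q+5)$. For all large $n$ there are a law $P_*\in\mathcal P^u$ with $\theta=0$, and a random law $P_\Theta\in\mathcal P^u$ with $\theta=\Delta$, with the following properties.*

*(a) Every statistic $T$ of degree at most $n^c$ satisfies*
$$\big|\mathbb E\,\mathbb E_{P_\Theta}T-\mathbb E_{P_*}T\big|\le2n^{-\eta/4}\operatorname{sd}_{P_*}(T).$$
*Hence no such statistic separates at $\Delta$. If it is used as an estimator, its maximal root mean squared error is at least $\Delta/3$.*

*(b) For every algorithm that makes at most $\exp(n^c)$ statistical queries, there are a law in $\mathcal P^u$ and valid answers under which it errs by at least $\Delta/2$ with probability at least $1/3$.*

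*In all these laws $X$ is binary, $m$ and $\varphi$ have the form (1), and $\epsilon$ is a Gaussian mixture independent of $(X,Z)$.*

Because the hard laws are so regular, the bound also applies to general heteroscedastic quantile models and to partially linear mean regression.

**Corollary 3.1.** *Let $t\le4\gamma$ and $a=\min\{1/2,\,4/(4+\kappa)\}$, and let $2\le D=n^{o(1)}$. For every small $\eta>0$ and all large $n$, statistics of degree at most $D$ can separate over $\mathcal P^u$ at $n^{-a+\eta}$ and cannot separate at $n^{-a-\eta}$. Put*
$$q^*=\max\{4\gamma,\ 2\gamma^2-t(\gamma-1)/2\}.$$
*If $q<q^*$, root-$n$ inference is possible in polynomial time under any design. If $q>q^*$, both models of computation miss the root-$n$ rate by a power of $n$.*

For $t=1$ the thresholds on the number of controls are as follows.

| Smoothness $\gamma$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
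| No structure, $4\gamma$ | 4 | 8 | 12 | 16 | 20 |
| Compositional, restricted computation, $q^*$ | 4 | 8 | 17 | 30.5 | 48 |
| Compositional, unlimited computation | ∞ | ∞ | ∞ | ∞ | ∞ |

The transition at $\gamma=2$ has a simple interpretation. The hard confounder oscillates at a wavelength of about $\lambda$, with a phase that is additive in the controls. It is therefore built from rank-one tensors with factors like $\exp\{if_j(z_j)/\lambda\}$. Each factor lives in dimension $1/\lambda$, but by smoothness it occupies only $\lambda^{-1/\gamma}$ time–frequency cells. As in sparse and tensor principal component analysis (Berthet and Rigollet, 2013; Richard and Montanari, 2014), sparsity helps only below the square root of the dimension. This happens when $\gamma>2$.

## 4 Implementation and Asymptotic Covariance

**Estimating function.** Let $W(\vartheta)$ be the vector with entries $\psi(Y_i-X_i\vartheta)$, and let $\mathbf X=(X_1,\dots,X_n)^\top$. At $\vartheta=\theta$ these two are conditionally independent given the controls. We estimate their conditional covariance by
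$$\hat\Psi_Q(\vartheta)=\mathbf X^\top QW(\vartheta)/n,$$
where $Q$ has unit diagonal and nearly annihilates both regression functions.

Given a matrix of features evaluated at some of the $Z_i$, divide it by $\sqrt{20}\max(1,\text{largest row norm})$ and call the result $\Phi$. Define
$$R=(I+\Phi\Phi^\top)^{-1},\qquad w=(R\circ R)^{-1}\mathbf 1,\qquad Q(\Phi)=R\operatorname{diag}(w)R,\tag{3}$$
where $\circ$ is the entrywise product. Similar corrections of the diagonal appear in Saunderson et al. (2012) and Cattaneo, Jansson and Newey (2018).

**Libraries.** A *library* is a partition of the sample into blocks, together with a finite list of feature sets for each block. Choosing one set per block and applying (3) gives a family $\mathcal Q$ of block-diagonal matrices.

Let $\mathcal B_i$ be the set of functions $1_E(x)\{2^i(x-x_E)\}^\alpha$ with $|\alpha|<\gamma$. Here $E$ is a dyadic cube of side $2^{-i}$ in a fixed bounded region, and $x_E$ is its lower corner.

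*Case $\kappa_1<\kappa_2$ and $\kappa_1\le4$.* Use one block and the single feature set $\mathcal B_0\cup\dots\cup\mathcal B_I$ on $[0,1]^q$, with $2^{I\gamma}\asymp n^{2/(4+\kappa)}$.

*Case $\kappa_2\le\kappa_1$.* The blocks are the cubes of side $h=h_n$. Put $\lambda=h^\gamma$ and $I=\lceil\log_2(h/\lambda)\rceil$, and let $C_0$ be a large constant depending only on $\mathcal H$.

- A *chart* assigns to every gate $v$ of the networks $m,s,\varphi$ a polynomial map $\pi_v:\mathbb R^q\to\mathbb R^t$. Its degree and coefficients are bounded by $C_0$, and its coefficients are multiples of $\lambda$. There are at most $n^C$ charts.
- On a cube with corner $z_0$, the map $\bar\pi_v=\{\pi_v-\pi_v(z_0)\}/h$ is bounded. An *atom* is a product of a monomial of degree at most $C_0$ and at most $C_0$ factors $\phi\circ\bar\pi_v$ with $\phi\in\mathcal B_i$. Its *level* is the sum of the indices $i$.
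- Each chart contributes one feature set, namely all its atoms of level at most $I$.

Local polynomial approximation of inner functions also underlies Juditsky, Lepski and Tsybakov (2009).

**Estimator.** Let $\mathcal G$ be a grid of mesh $1/n$ in $[-2,2]$.

1. Choose $\tilde Q\in\mathcal Q$ to minimize $\mathbf X^\top Q\mathbf X$. Let $\tilde\theta$ minimize $|\hat\Psi_{\tilde Q}|$ over $\mathcal G$.
2. Choose $\hat Q\in\mathcal Q$ to minimize $\mathbf X^\top Q\mathbf X+W(\tilde\theta)^\top QW(\tilde\theta)$. Let $\hat\theta$ minimize $|\hat\Psi_{\hat Q}|$ over $\mathcal G$.

Both searches over $\mathcal Q$ split over the blocks, so they take polynomial time.

In the remaining case, $4<\kappa_1<\kappa_2$, let $\Pi$ be the kernel of the $L^2[0,1]^q$ projection onto the span of $\mathcal B_I$, with $I$ as in the first case. Let $\hat\theta$ minimize over $\mathcal G$ the absolute value of the second-order statistic of Robins et al. (2008),
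$$\hat\Psi(\vartheta)=\frac1n\sum_iX_iW_i(\vartheta)-\frac1{n(n-1)}\sum_{i\ne j}X_i\Pi(Z_i,Z_j)W_j(\vartheta).\tag{4}$$

**Asymptotic covariance.** Regress $X_i$ and $W_i(\hat\theta)$ on $Z_i$ by histograms with about $\sqrt n$ cells. The regression functions at $\theta$ are Lipschitz, so the fits are consistent in empirical $L^2$. Substituting the residuals into the definitions of $\Sigma_1$ and $\Sigma_2$ gives consistent estimators, because all quantities are bounded. Wald intervals follow whenever $\Sigma_1>0$.

## 5 Conclusion

Compositional structure removes the curse of dimensionality from inference if computation is free. For the procedures studied here it does not. It is of no help up to two derivatives, and beyond that it raises the admissible number of controls from $4\gamma$ to about $2\gamma^2$. A guarantee for all $q$ from such procedures must rest on assumptions that exclude the functions of Section 6.

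The results have four limitations.

- Theorem 3.3 concerns two models of computation. It is not a proof against all polynomial-time algorithms, and low-degree bounds can fail to predict hardness (Holmgren and Wein, 2021).
- Theorem 3.2 does not allow the scale of the error to depend on $X$.
- The boundary $q=q^*$ is settled only at the level of exponents.
- The estimator takes the class as known, and its running time is a polynomial of high degree. We make no claim about its numerical performance.

## 6 Proofs of Theorems

Constants $C,c$ may depend on the model and, in the lower bound, on $\eta$. The symbol $\ell_n$ stands for $C\log^Cn$. All three may change from line to line.

### 6.1 Upper bounds

Let $\mu_\vartheta(z)=\mathbb E\{\psi(Y-X\vartheta)\mid Z=z\}$. Then $|\mu_\vartheta-\mu_\theta|\le|\vartheta-\theta|$. Moreover
$$\mu_\theta=G(m,s),\qquad G(a,b)=\mathbb E\psi(a+e^b\epsilon_0).$$
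Since $|\psi^{(l)}(x)|\le C_l(1+|x|)^{-l}$, each derivative of $G$ is bounded on bounded sets, uniformly in the law of $\epsilon_0$. By the chain rule, $\varphi$ and $\mu_\theta$ have bounded $\gamma$-Hölder norms.

We use one elementary expansion. If $g$ has bounded $\beta$-Hölder norm on a fixed cube, with $0<\beta\le\gamma$, then telescoping its Taylor polynomials over dyadic cubes gives
$$g=\sum_{i\le I}\sum_{\phi\in\mathcal B_i}c_\phi\phi+O(2^{-I\beta}),\qquad|c_\phi|\le C2^{-i\beta}.\tag{5}$$

**Lemma 6.1.** *If $\Phi$ has $k$ columns, then $Q=Q(\Phi)$ is well defined and has unit diagonal. It satisfies $0\preceq Q\preceq\frac32I$, $\|Q-I\|_F\le\frac52\sqrt k$, and*
$$\mu^\top Q\mu\le\tfrac32\big(|\mu-\Phi\beta|^2+|\beta|^2\big)\quad\text{for all vectors }\mu,\beta.$$

*Proof.* We have $0\prec R\preceq I$ and $R_{ii}\ge1/(R^{-1})_{ii}\ge20/21$. As $\sum_jR_{ij}^2\le1$, row $i$ of $I-R\circ R$ has absolute sum at most $2(1-R_{ii}^2)<1/3$. Hence $(R\circ R)^{-1}$ has norm at most $3/2$ on $\ell^\infty$ and on $\ell^2$, and $1/2\le w_i\le3/2$.

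It follows that $Q_{ii}=\sum_jR_{ij}^2w_j=1$ and $0\preceq Q\preceq\frac32R$. The last claim follows from $\mu^\top R\mu=\min_\beta(|\mu-\Phi\beta|^2+|\beta|^2)$.

The matrix $I-R^2$ has rank at most $k$ and norm at most one, and its diagonal is $(R\circ R)(w-\mathbf 1)$. Thus $|w-\mathbf 1|\le\frac32\sqrt k$. Finally, $Q-I=R\operatorname{diag}(w-\mathbf 1)R-(I-R^2)$. ∎

**Lemma 6.2.** *Let $\kappa_2\le\kappa_1$. On each cube there is a chart for which $\varphi$ and $\mu_\theta$ are both within $\ell_n\lambda^\gamma$, in supremum norm, of linear combinations of atoms of level at most $I$. The coefficient vectors satisfy $|\beta|^2\le\ell_n(1+2^{It}\lambda^{2\gamma})$.*

*Proof.* Atoms are bounded by one. For $l\le2I$ there are at most $\ell_n2^{lt}$ atoms of level $l$, and at most $\ell_n$ of them are nonzero at any point. Note that $2^{-I}\asymp\lambda/h$ and $2^{-I\gamma}\asymp\lambda^{\gamma-1}$.

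Call a function on the cube *tame* if, up to a uniform error $\ell_n2^{-I\gamma}$, it is a combination of atoms of level at most $I$ in which those of level $l$ have coefficients at most $\ell_n2^{-l\gamma}$. Tame functions are bounded by $\ell_n$. Sums and products of tame functions are tame, after increasing the permitted degree and number of factors. Indeed, levels add under multiplication, and the terms of level above $I$ sum to at most $\ell_n2^{-I\gamma}$ at each point. We make only boundedly many such increases, and this determines $C_0$.

We show by induction over the layers that every unit equals $P+\lambda a$ on the cube, where $P$ is a polynomial with bounded degree and coefficients and $a$ is tame. This holds for the coordinates of $z$.

Consider a gate $g$ at position $v$. Its input has the stated form, coordinate by coordinate. Round the coefficients of its polynomial part to multiples of $\lambda$ to define $\pi_v$, and absorb the difference into $a$. Taylor's formula gives
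$$g(\pi_v+\lambda a)=\sum_{|\alpha|<\gamma}\partial^\alpha g(\pi_v)\frac{\lambda^{|\alpha|}a^\alpha}{\alpha!}+O(\ell_n\lambda^\gamma).$$
The remainder is $\lambda$ times a tame function.

Let $g^\circ$ be the Taylor polynomial of $g$ at $\pi_v(z_0)$, and set $\bar g(x)=\lambda^{-1}(g-g^\circ)\{\pi_v(z_0)+hx\}$. Since $\lambda=h^\gamma$, the function $\bar g$ has bounded $\gamma$-Hölder norm on bounded sets. Also
$$\lambda^{|\alpha|}\partial^\alpha g(\pi_v)=\lambda^{|\alpha|}\partial^\alpha g^\circ(\pi_v)+\lambda\,(\lambda/h)^{|\alpha|}\partial^\alpha\bar g(\bar\pi_v).$$
The first term is a polynomial. For $\alpha\ne0$ it is $\lambda$ times a tame function. For the second, apply (5) to $\partial^\alpha\bar g$ with $\beta=\gamma-|\alpha|$. Since $(\lambda/h)2^i\le C$ for $i\le I$, the function $(\lambda/h)^{|\alpha|}\partial^\alpha\bar g(\bar\pi_v)$ is tame. This completes the induction.

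For $\mu_\theta$, replace $G$ by its Taylor polynomial of degree $\lceil\gamma^2\rceil$ at $(m,s)(z_0)$. The error is $O(h^{\gamma^2})=O(\lambda^\gamma)$, so $\mu_\theta$ also has the form $P+\lambda a$.

Finally, the squared coefficients sum to at most
$$C+\ell_n\lambda^2\sum_{l\le I}2^{l(t-2\gamma)}\le\ell_n(1+2^{It}\lambda^{2\gamma}).\qquad∎$$

**Proof of Theorems 3.1 and 3.2.**

*Step 1: the population equation.* Let $\Psi(\vartheta)=\mathbb E[\{X-\varphi(Z)\}\psi(Y-X\vartheta)]$. Let $X'$ be a conditionally independent copy of $X$ given $Z$, also independent of $\epsilon_0$. Then
$$\Psi(\vartheta)=\tfrac12\mathbb E\big[(X-X')\big\{\psi(m+\epsilon+X(\theta-\vartheta))-\psi(m+\epsilon+X'(\theta-\vartheta))\big\}\big].$$
By (A2), (A3) and the mean value theorem, for $|\vartheta|\le2$,
$$(\theta-\vartheta)\Psi(\vartheta)\ge c(\theta-\vartheta)^2,\qquad\Psi(\vartheta)=\Sigma_2(\theta-\vartheta)+O(|\theta-\vartheta|^2).\tag{6}$$

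Define the oracle average
$$\Psi_n(\vartheta)=n^{-1}\sum_i\{X_i-\varphi(Z_i)\}\{W_i(\vartheta)-\mu_\vartheta(Z_i)\}.$$
Its summands have bounded derivatives in $\vartheta$. The inequality $\sup|f|\le C\int(|f|+|f'|)$ then shows that $\Psi_n-\Psi$ and its derivative are $O_p(n^{-1/2})$ uniformly in $\vartheta$.

*Step 2: the libraries.* Write $\|\mu\|_Q^2=\mu^\top Q\mu/n$, identifying a function with its values at the $Z_i$. Suppose a library has $N_b\le n$ blocks, at most $k$ features per set, and at most $e^H$ sets per block, where $H\ge\log n$. We claim that
$$N_b(\sqrt{kH}+H)/n\le r_n,\qquad\|\varphi\|_{Q^*}^2+\|\mu_\theta\|_{Q^*}^2\le r_n\ \text{ for some }Q^*\in\mathcal Q.\tag{7}$$
In every case the rows have norm at most $\ell_n$ before rescaling, so rescaling costs only a factor $\ell_n$ in Lemma 6.1.

In the first case of Section 4, $k\asymp2^{Iq}$. By (5) and Lemma 6.1, both quantities in (7) are at most
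$$\ell_n\big\{2^{-2I\gamma}+(2^{Iq/2}+2^{I(q-2\gamma)})/n\big\}.$$
This is at most $r_n$ because $q\le4\gamma$.

In the second case, $N_b=h^{-q}$, $k\le\ell_n2^{It}$ and $H\le\ell_n$. By Lemmas 6.1 and 6.2, both quantities are at most
$$\ell_n\big\{\lambda^{2\gamma}+h^{-q}(2^{It/2}+2^{It}\lambda^{2\gamma})/n\big\}.$$
As $t\le4\gamma$, we have $2^{It/2}\lambda^{2\gamma}\le C$. Also $\lambda^{2\gamma}=h^{2\gamma^2}$ and $h^{-q}2^{It/2}\asymp h^{-\gamma^2\kappa_2/2}$. The choice of $h_n$ gives (7).

For Theorem 3.1, use one block. As feature sets take all pairs from $\delta$-nets, in supremum norm, of the possible functions $\varphi$ and $\mu_\theta$. A $\beta$-Hölder ball on a cube in $\mathbb R^t$ has entropy $O(\delta^{-t/\beta})$ (Kolmogorov and Tikhomirov, 1959). The gates are Lipschitz and $G$ is smooth, so $H\le\ell_n\delta^{-t/\gamma}$. Taking $\delta=n^{-\gamma/(2\gamma+t)}$ gives (7) with $r_n$ replaced by $\ell_nn^{-2\gamma/(2\gamma+t)}$, which is $o(n^{-1/2})$ when $\gamma>t/2$.

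*Step 3: uniform deviations.* Condition on the design. For $V$ equal to $\mathbf X$ or to $W(\vartheta)$ with $\vartheta\in\mathcal G\cup\{0\}$, write $V=\mu_V+\xi_V$, where $\mu_V$ is the conditional mean.

The Hanson–Wright inequality (Rudelson and Vershynin, 2013) states that for independent, bounded, centred coordinates and a matrix $M$ with zero diagonal,
$$|\xi^\top M\xi|\le C(\|M\|_F\sqrt x+\|M\|x)$$
with probability at least $1-2e^{-x}$. Combine it with polarization, Hoeffding's inequality and a union bound. With probability at least $1-n^{-2}$, for all blocks, all their matrices $Q$, and all $V,V'$,
$$|\xi_V^\top(Q-I)\xi_{V'}|\le C(\sqrt{kH}+H),\qquad|\mu_V^\top Q\xi_{V'}|\le C(H\mu_V^\top Q\mu_V)^{1/2}.$$
Summing over blocks and using Cauchy–Schwarz, we obtain for all $Q\in\mathcal Q$
$$n^{-1}\big|V^\top QV'-\xi_V^\top\xi_{V'}-\mu_V^\top Q\mu_{V'}\big|\le C\big\{r_n+\sqrt{r_n}(\|\mu_V\|_Q+\|\mu_{V'}\|_Q)\big\}.\tag{8}$$

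This has two consequences. First, $|\xi_V|^2$ does not depend on $Q$. So if $\hat Q$ minimizes a sum of one or two forms $V^\top QV$, then
$$\sum_V\|\mu_V\|_{\hat Q}^2\le C\Big(r_n+\sum_V\|\mu_V\|_{Q^*}^2\Big).\tag{9}$$
Second,
$$|\hat\Psi_Q(\vartheta)-\Psi_n(\vartheta)|\le C(\|\varphi\|_Q+\sqrt{r_n})(\|\mu_\vartheta\|_Q+\sqrt{r_n}).\tag{10}$$

*Step 4: the estimator.* By (7) and (9), $\|\varphi\|_{\tilde Q}^2\le Cr_n$. Hence (10) gives $|\hat\Psi_{\tilde Q}-\Psi_n|\le C\sqrt{r_n}$ on the grid, and (6) gives $\tilde\theta-\theta=O_p(\sqrt{r_n})$.

Applying (9) again, $\|\varphi\|_{\hat Q}^2+\|\mu_{\tilde\theta}\|_{\hat Q}^2=O_p(r_n)$. Therefore, uniformly on the grid,
$$|\hat\Psi_{\hat Q}(\vartheta)-\Psi_n(\vartheta)|=O_p\big(r_n+\sqrt{r_n}\,|\vartheta-\theta|\big).$$
Comparing $\hat\theta$ with the grid point nearest to $\theta$ and using (6) proves (a).

Suppose $r_n=o(n^{-1/2})$. At the grid point nearest to $\theta+\Psi_n(\theta)/\Sigma_2$, the estimating function is $o_p(n^{-1/2})$. The same then holds at $\hat\theta$, so
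$$\hat\theta-\theta=\Psi_n(\theta)/\Sigma_2+o_p(n^{-1/2}).$$
The central limit theorem gives (b) and Theorem 3.1.

For (c), take $T=\hat\Psi_{\hat Q}(0)$, with $\hat Q$ selected using $W(0)$ in place of $W(\tilde\theta)$. It has degree two in the first case and degree one in the second. It is bounded, and (9) and (10) give $|T-\Psi_n(0)|\le C(r_n+\theta^2)$ with probability at least $1-n^{-2}$. When $\theta=0$, its mean is $O(r_n)$ and its standard deviation is $O(n^{-1/2}+r_n)$. When $\theta=\Delta$, its mean is at least $c\Delta-C(r_n+\Delta^2)$. This proves (c).

*Step 5: the case $4<\kappa_1<\kappa_2$.* The mean of (4) is
$$\Psi(\vartheta)+\langle\varphi-\Pi\varphi,\ \mu_\vartheta-\Pi\mu_\vartheta\rangle=\Psi(\vartheta)+O\big(r_n+\sqrt{r_n}\,|\vartheta-\theta|\big).$$
We have $\iint\Pi^2\asymp2^{Iq}$. By the Hoeffding decomposition, (4) and its derivative in $\vartheta$ have variance $O(n^{-1}+2^{Iq}n^{-2})=O(n^{-1}+r_n^2)$. As in Step 1, the stochastic error is thus $O_p(n^{-1/2}+r_n)$ uniformly in $\vartheta$. Parts (a) and (c) follow from (6). ∎

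### 6.2 Lower bound

Throughout, put
$$\delta=(\Delta/2)^{1/2},\qquad b_n=n^{-\kappa/(4+\kappa)},\qquad M=n^{\eta/(4\gamma)}.$$
Then
$$n\delta^2b_n\le n^{-\eta},\qquad\delta b_n\le n^{-1/2-\eta/2},\qquad h_n^{\gamma^2\kappa/2}\le b_n.\tag{11}$$
Fix an integer $N>t$ so large that $\delta^N\le b_n$ and $M^{t/2-N}\le b_n$.

**The two hypotheses.** We match moments, as in Lepski, Nemirovski and Spokoiny (1999). Let $\phi$ be the normal density with variance one and $\tau$-th quantile zero. For an angle $\alpha$ and $x\in\{0,1\}$, define
$$p_\alpha(x,y)=\tfrac12\{1+(2x-1)\delta\beta(\cos\alpha)\}\,\phi\{y-\delta\cos\alpha-(2x-1)\delta^2\}.$$
Here $\beta$ is a polynomial of degree at most $N$. It is chosen so that, for $U=\cos\alpha$ with $\alpha$ uniform,
$$\mathbb E\big[\{1+\delta\beta(U)\}(U+\delta)^l\big]=\mathbb E\big[\{1-\delta\beta(U)\}(U-\delta)^l\big],\qquad0\le l\le N.\tag{12}$$
After division by $\delta$, this is a linear system for the coefficients of $\beta$ with a bounded right side. As $\delta\to0$, its matrix tends to twice the Gram matrix of $1,U,\dots,U^N$, which is invertible. So a solution with bounded coefficients exists. The case $l=0$ gives $\mathbb E\beta(U)=0$.

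Let $\bar p$ be the average of $p_\alpha$ over $\alpha$, and set $p_*(x,y)=\bar p(1,y)$ for both values of $x$. Under $P_*$, let $Z$ be uniform and let $(X,Y)$ have density $p_*$ independently of $Z$. Then $X$ is a fair coin, and $Y$ is an independent mixture of shifts of $\phi$ by at most $2\delta$. Thus $P_*\in\mathcal P^u$, with $\theta=0$ and constant $m$.

Write $\|f\|_*^2=\sum_x\int f^2/p_*\,dy$. By (12) and Taylor's formula,
$$|\bar p-p_*|\le C\delta^{N+1}\sup_{|a|\le2\delta}|\phi^{(N+1)}(y-a)|.$$
Also $p_*\ge\frac12\inf_{|a|\le2\delta}\phi(y-a)$. Hence $\|\bar p-p_*\|_*\le C\delta^{N+1}$. Direct differentiation gives $\|\partial_\alpha^lp_\alpha\|_*\le C_l\delta$ for $l\ge1$. The Fourier series in $\alpha$ therefore satisfies
$$p_\alpha-p_*=\sum_{k\in\mathbb Z}\hat p_ke^{ik\alpha},\qquad\|\hat p_0\|_*\le C\delta^{N+1},\qquad\|\hat p_k\|_*\le C\delta|k|^{-N-2}\ \ (k\ne0).\tag{13}$$

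Under $P_\Theta$, let $Z$ be uniform and let $(X,Y)$ have conditional density $p_{\Theta(Z)}$, for the random phase $\Theta$ defined next. Then
$$\theta=\Delta,\qquad m=\delta\cos\Theta-\delta^2,\qquad\varphi=\tfrac12+\tfrac12\delta\beta(\cos\Theta).$$

**The random phase.** Choose $\rho=2^{-L}$ with $C_1\delta M^\gamma\le\rho^{\gamma^2}\le2^{\gamma^2}C_1\delta M^\gamma$, where $C_1$ is a large constant, and put $\lambda=\rho^\gamma$. For large $n$ we have $\rho\le h_n$.

Let $w$ be smooth, supported in $(-1,2)$ and equal to one on $[0,1]$, and let $w_1(x)=xw(x)$. For $j\le q$ define
$$f_j(x)=x+c_0\lambda\sum_a\zeta^*_{ja}\,w(x/\rho-a)+\frac{c_0}{L+1}\sum_{l=0}^L2^{-l\gamma}\sum_a\zeta_{jla}\,w_1(2^lx-a).$$
All the $\zeta$'s are independent, with a common smooth density supported in $[-1,1]$. The variables $\zeta^*_{ja}$ add random constants on the finest intervals. The variables $\zeta_{jla}$ add random slopes at every scale. For a small constant $c_0$, we have $1/2\le f_j'\le3/2$, and $f_j$ agrees on $[0,1]$ with a gate.

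Let $v_j=(1,j/q,\dots,(j/q)^{t-1})^\top$. Any $t$ of these vectors are linearly independent. With independent $\xi_a$ uniform on $[0,2\pi]$, set
$$u(z)=\sum_{j=1}^qv_jf_j(z_j),\qquad S(x)=\sum_{a\in\mathbb Z^t}\xi_a\prod_{i=1}^tw(x_i-a_i),\qquad\Theta=Mu_1/\lambda+S(u/\lambda).$$

As functions of $u$, both $m$ and $\varphi$ have $l$-th derivatives of size $O\{\delta(M/\lambda)^l\}$ for $l\ge1$. Since $\delta\le(\lambda/M)^\gamma/C_1$, they are gates when $C_1$ is large. Any further layers pass the value on unchanged. Thus $P_\Theta\in\mathcal P^u$, and $m$ and $\varphi$ have the form (1).

We record two facts.

- **(F1)** For each $x$, $S(x)$ is uniform modulo $2\pi$.
- **(F2)** For any set $\mathcal J$ of $t$ coordinates, with the other coordinates fixed, the map $z_{\mathcal J}\mapsto u$ is injective and its Jacobian is bounded away from zero.

We also need a standard moment inequality. Let $\Xi_a$, $a\in\mathbb Z^{d'}$, be finitely many bounded random elements of a Hilbert space. Suppose that each depends only on those members of an independent family whose indices lie within a fixed distance of $a$. Then, for $r\ge2$,
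$$\Big\|\sum_a\Xi_a\Big\|_r\le C\sqrt r\,\Big\|\Big(\sum_a|\Xi_a|^2\Big)^{1/2}\Big\|_r+\sum_a|\mathbb E\Xi_a|.\tag{14}$$
To see this, split the indices into boundedly many residue classes, within which the terms are independent. Then apply symmetrization and the Khintchine–Kahane inequality.

The next lemma is the core of the argument. It says that the random oscillation is almost orthogonal to any fixed bounded function.

**Lemma 6.3.** *For every measurable $F:[0,1]^q\to\mathbb C$ with $|F|\le1$, every integer $k\ne0$ and every integer $r\ge2$,*
$$\Big\|\int e^{ik\Theta(z)}F(z)\,dz\Big\|_r\le\ell_n|k|^Nr^{q+1}b_n.$$

*Proof.* We use the three sources of randomness in turn.

*Step 1: the link.* Take a smooth, compactly supported $\chi$ with $\sum_{a\in\mathbb Z^t}\chi(\cdot-a)=1$, and let
$$\Xi_a=\int\chi(u/\lambda-a)e^{ik\Theta}F\,dz.$$
Given the $f_j$, these variables are centred by (F1), and (14) applies. It remains to bound $\sum_a|\Xi_a|^2$.

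Put $U(\omega)=\int e^{i\omega^\top u/\lambda}F\,dz$, so that $|U|\le1$. If $\sum_a|c_a|^2=1$, the function
$$g(x)=\sum_ac_a\chi(x-a)e^{ikS(x)}$$
has Sobolev $H^N$ norm at most $C|k|^N$. Writing $g(x)=\int\hat g(\nu)e^{i\nu^\top x}d\nu$ gives
$$\sum_ac_a\Xi_a=\int\hat g(\nu)\,U(kMe_1+\nu)\,d\nu.$$
By Cauchy–Schwarz and duality,
$$\sum_a|\Xi_a|^2\le C|k|^{2N}\int\frac{|U(kMe_1+\nu)|^2}{(1+|\nu|)^{2N}}\,d\nu\le C|k|^{2N}\Big(\int_\Omega|U|^2d\omega+M^{t-2N}\Big),\tag{15}$$
where $\Omega$ is the ball of radius $M/(2\sqrt t)$ about $kMe_1$. On $\Omega$ we have $|\omega^\top v_j|\ge M/2$ for every $j$.

*Step 2: the random constants.* Divide $[0,1]^q$ into cells of side $\rho$, indexed by $\mathbf a=(a_1,\dots,a_q)$. Let $U_{\mathbf a}\in L^2(\Omega)$ be the contribution of cell $\mathbf a$ to $U$.

Among the variables $\zeta^*_{jb}$, it depends only on those with $|b-a_j|\le1$. The variable $\zeta^*_{ja_j}$ enters only through the factor $\exp(ic_0\,\omega^\top v_j\,\zeta^*_{ja_j})$. The mean of this factor is $O(M^{-N})$, because the density is smooth.

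Apply (14) to the sum over $a_1$, conditionally on everything except the variables $\zeta^*_{1b}$. The resulting square function is the norm, in $\ell^2(L^2(\Omega))$, of a sum over $a_2$, to which (14) applies again. Continue through all $q$ coordinates. At each stage the means contribute at most $CM^{-N}|\Omega|^{1/2}\le Cb_n$. Therefore
$$\Big\|\Big(\int_\Omega|U|^2\Big)^{1/2}\Big\|_r\le Cr^{q/2}\big(\|V\|_r^{1/2}+b_n\big),\tag{16}$$
where $V=\sum_{\mathbf a}V_{\mathbf a}$ and $V_{\mathbf a}=\int_\Omega|U_{\mathbf a}|^2d\omega$.

*Step 3: the random slopes.* We bound $\mathbb EV^r$ by adding one cell at a time, in the spirit of local nondeterminism (Berman, 1973). Fix at most $r$ earlier cells $\mathbf a'$ and a new cell $\mathbf a$. Put
$$d_j=\rho\max\Big(1,\ \min_{\mathbf a'}|a_j-a'_j|\Big),$$
with $d_j=1$ if there are no earlier cells. Let $\mathcal J$ consist of $t$ coordinates with the smallest $d_j$.

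Suppose $j\notin\mathcal J$ and $d_j\ge4\rho$. Choose $l\le L$ with $d_j/8<2^{-l}\le d_j/4$. Take the variable $\zeta_{jlb}$ whose interval $2^{-l}[b,b+1]$ contains the $j$-th side of the new cell, and call it *fresh*. Its bump vanishes on all the earlier cells, so it does not affect any $V_{\mathbf a'}$. On the new cell it adds to the phase a constant plus a linear function of $z_j$ with slope
$$\frac{c_0\,\omega^\top v_j\,2^{l(1-\gamma)}}{(L+1)\lambda}\,\zeta_{jlb}.$$
For $\omega\in\Omega$, this slope has a density bounded by $CL\lambda d_j^{1-\gamma}$.

Integrate $|U_{\mathbf a}(\omega)|^2$ over the fresh variables, and apply Plancherel's theorem in the corresponding coordinates. For each $j\notin\mathcal J$ with $d_j<4\rho$, use Cauchy–Schwarz instead, which gives the factor $\rho\le C\lambda d_j^{1-\gamma}$. Writing $\mathbb E'$ for expectation over the fresh variables, we get
$$\mathbb E'|U_{\mathbf a}(\omega)|^2\le\prod_{j\notin\mathcal J}\big(CL\lambda d_j^{1-\gamma}\big)\int\Big|\int e^{i\omega^\top\sum_{j\in\mathcal J}v_jf_j(z_j)/\lambda}F\,dz_{\mathcal J}\Big|^2dz_{\mathcal J^c},$$
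where the integrals are over the cell.

Now integrate over $\omega\in\Omega$, and enlarge the domain on the right to $\mathbb R^t$. By (F2), a change of variables and Plancherel's theorem, the double integral contributes at most $C\lambda^t\rho^q$. Hence, whatever the values of the other variables,
$$\mathbb E'V_{\mathbf a}\le CL^q\lambda^q\rho^q\prod_{j\notin\mathcal J}d_j^{1-\gamma}.\tag{17}$$

We sum this bound over the new cell. For a dyadic $\sigma_j\in[\rho,1]$, at most $Cr\sigma_j/\rho$ indices $a_j$ have $d_j\in[\sigma_j,2\sigma_j)$. So the sum is at most
$$\ell_nr^q\lambda^q\max_\sigma\prod_{j\in\mathcal J}\sigma_j\prod_{j\notin\mathcal J}\sigma_j^{2-\gamma}.$$
If $\gamma\le2$, the maximum is at most one. If $\gamma>2$, let $\sigma_*=\max_{j\in\mathcal J}\sigma_j$. Then $\sigma_j\ge\sigma_*$ for $j\notin\mathcal J$, and the product is at most $\sigma_*^{\,t+(q-t)(2-\gamma)}$. In both cases the sum is at most
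$$\ell_nr^q\max\{\rho^{\gamma q},\ \rho^{2q+t(\gamma-1)}\}=\ell_nr^q\rho^{\gamma^2\kappa}\le\ell_nr^qb_n^2.$$

Expand $V^r$ and integrate out the cells from the last to the first. This gives $\|V\|_r\le\ell_nr^qb_n^2$. Combining it with (14), (15) and (16) proves the lemma. ∎

**Proof of Theorem 3.3.** Let $\xi(x,y,z)$ satisfy $\sup_z\sum_x\int\xi^2p_*\,dy\le1$. By (13),
$$\mathbb E_{P_\Theta}\xi-\mathbb E_{P_*}\xi=\sum_k\int e^{ik\Theta}F_k\,dz,\qquad|F_k|\le\|\hat p_k\|_*,$$
with nonrandom functions $F_k$. Lemma 6.3 and $\delta^N\le b_n$ give
$$\big\|\mathbb E_{P_\Theta}\xi-\mathbb E_{P_*}\xi\big\|_r\le\ell_nr^{q+1}\delta b_n.\tag{18}$$

*Part (b).* Take $r=\lceil n^c\rceil$. By (11), (18) and Markov's inequality, for any fixed query the two expectations differ by more than $n^{-1/2}$ with probability at most $\exp(-2n^c)$.

Answer every query by $\mathbb E_{P_*}\xi$ whenever that answer is valid. With probability $1-o(1)$, the algorithm then sees the same answers under $P_\Theta$ as under $P_*$, and returns the same output. That output is at distance at least $\Delta/2$ from $0$ or from $\Delta$. This proves (b).

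*Part (a).* Let $D\le n^c$ and $\Lambda_i=(p_{\Theta(Z_i)}/p_*)(X_i,Y_i)-1$. The likelihood ratio of the sample is $\sum_{\mathcal I}\prod_{i\in\mathcal I}\Lambda_i$, summed over subsets $\mathcal I$ of the observations.

Under $P_*$ and given the design, the $\Lambda_i$ are independent and centred. So a product whose points occupy more than $D$ cubes is orthogonal to every statistic of degree at most $D$. Products for different subsets are also orthogonal.

Let $\Theta'$ be an independent copy of $\Theta$, and put
$$K(z)=\sum_x\int\frac{(p_{\Theta(z)}-p_*)(p_{\Theta'(z)}-p_*)}{p_*}\,dy.$$
Cauchy–Schwarz gives
$$\frac{|\mathbb E\,\mathbb E_{P_\Theta}T-\mathbb E_{P_*}T|^2}{\operatorname{Var}_{P_*}T}\le\sum_{j\ge1}\binom nj\omega_j,$$
where
$$\omega_j=\int1\{z_1,\dots,z_j\text{ occupy at most }D\text{ cubes}\}\ \mathbb E\prod_{i\le j}K(z_i)\,dz_1\cdots dz_j.$$
Each $\omega_j$ is a squared norm, so we may replace $\binom nj$ by $n^j/j!$. For a cube $E$, let $x_E=n\int_EK$ and $y_E=e^{x_E}-1$. Grouping the terms by the set of occupied cubes gives
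$$\sum_{j\ge1}\frac{n^j}{j!}\omega_j=\sum_{r=1}^D\mathbb E\,e_r(y),\tag{19}$$
where $e_r$ is the $r$-th elementary symmetric polynomial.

Let $\Gamma=\max\{|\sum_Ey_E|,\ (\sum_Ey_E^2)^{1/2}\}$. The $i$-th power sum of the $y_E$ is at most $\Gamma^i$ in absolute value. Newton's identities then give $|e_r(y)|\le\Gamma^r$, by induction on $r$. With $x_*=\max_E|x_E|$, we also have
$$\Gamma\le\Big|\sum_Ex_E\Big|+e^{x_*}\Big\{\Big(\sum_Ex_E^2\Big)^{1/2}+\sum_Ex_E^2\Big\}.\tag{20}$$

To bound the sums in (20), fix signs $\varepsilon_E$ and condition on $\Theta'$. Apply (18) to the function that equals $\varepsilon_E(p_{\Theta'(z)}/p_*-1)/(C\delta)$ for $z\in E$. By (11),
$$\Big\|\sum_E\varepsilon_Ex_E\Big\|_r\le\ell_nr^{q+1}n^{-\eta}.$$
Averaging over random signs gives the same bound for $(\sum_Ex_E^2)^{1/2}$.

To bound $x_*$, condition on $\Theta'$ and on the $f_j$. By (F1) and (13), the conditional mean of $x_E$ is $O(n\delta^{N+2})=O(1)$. Split $E$ according to the unit cube that contains $u/\lambda$. By (F2), each piece has volume at most $Ch_n^{q-t}\lambda^t$. Since $\lambda\le h_n^\gamma$, the squared volumes sum to at most
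$$Ch_n^{2q+t(\gamma-1)}\le Cb_n^2.$$
Each piece depends only on nearby variables $\xi_a$, and $|K|\le C\delta^2$. Hoeffding's lemma on residue classes, with Hölder's inequality, gives for $r\ge1$
$$\mathbb Ee^{r|x_E|}\le2\exp(Cr+Cr^2n^{-2\eta}).$$
There are polynomially many cubes, so $\|e^{x_*}\|_r\le C$ for $r=n^\eta$, and hence for all smaller $r$.

Inserting these bounds in (20) yields
$$\|\Gamma\|_r\le\ell_nr^{2q+2}n^{-\eta}\le n^{-\eta/2}\qquad\text{for }r\le n^c.$$
Thus (19) is at most $2n^{-\eta/2}$, which proves the displayed inequality in (a).

Separation at $\Delta$ would contradict that inequality after averaging over $\Theta$. If $T$ has root mean squared error at most $\varepsilon$ throughout $\mathcal P^u$, the same inequality gives $\Delta\le(2+o(1))\varepsilon$. ∎

**Proof of Corollary 3.1.** Separation at $n^{-a+\eta}$ is Theorem 3.2(c). If $\kappa\ge4$, its failure at $n^{-a-\eta}$ is Theorem 3.3(a).

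If $\kappa<4$, consider the Gaussian submodel with $m=0$ and $X$ a fair coin. The $\chi^2$ divergence between the samples at $\theta=0$ and $\theta=\Delta$ is at most $e^{n\Delta^2}-1$. By Cauchy–Schwarz, no statistic of any degree separates at $n^{-1/2-\eta}$.

Finally, $\kappa<4$ is equivalent to $q<q^*$, and $\kappa>4$ is equivalent to $q>q^*$. The last two claims follow from Theorems 3.2(b) and 3.3. ∎
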